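\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ifl}{\Delta_\infty^s}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{#1)} \emph{#2.}}
\DeclareMathOperator{\dist}{dist}

\title{Sharp Asymptotics and Non-uniqueness for the Evolution\\ Driven by the Infinity Fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $\partial_tu=\ifl u$ in $\R^n$, where $n\ge2$, $s\in(1/2,1)$, and $\ifl$ is the infinity fractional Laplacian of Bjorland, Caffarelli and Figalli. Del Teso, Endal, Jakobsen and V\'azquez constructed positive solutions that lie between two multiples of the one-dimensional fractional heat kernel $P_s(|x|,t)$. We prove that, for the same data and for every viscosity solution, the quotient $u/P_s$ converges to a positive constant, uniformly in $\R^n$, at the rate $t^{-(1-1/(2s))}$. This rate is attained for smooth compactly supported data. We also show that the Aleksandrov reflection principle fails, and that viscosity solutions in the sense of those authors are not unique.
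\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The infinity fractional Laplacian $\ifl$ was derived in \cite{BCF} from a tug-of-war game driven by a stable L\'evy process. Where the gradient of a function does not vanish, the operator acts as the one-dimensional fractional Laplacian along the line spanned by that gradient. Our subject is the Cauchy problem
\begin{equation}\label{eq:CP}
\begin{cases}
\partial_tu=\ifl u&\text{in }\R^n\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }\R^n,
\end{cases}
\qquad n\ge2,\quad s\in(1/2,1).
\end{equation}

Del Teso, Endal, Jakobsen and V\'azquez \cite{TEJV} defined viscosity solutions of \eqref{eq:CP} and obtained some as limits of a monotone scheme. Let $P_s$ be the one-dimensional fractional heat kernel. For the solutions so constructed, with nontrivial data $0\le u_0\le K(1+|x|)^{-1-2s}$, they proved the global Harnack principle
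\begin{equation}\label{eq:GHP}
C_1P_s(|x|,t)\le u(x,t)\le C_2P_s(|x|,t)\qquad\text{for }x\in\R^n,\ t\ge\tau>0,
\end{equation}
see \cite[Theorem 2.13]{TEJV}. Three questions are left open in \cite[Section 9]{TEJV}: whether solutions become radial, whether the Aleksandrov principle is available, and whether viscosity solutions are unique.

We answer these questions for the notion of solution of \cite{TEJV}. Our main result, Theorem \ref{thm:main}, sharpens \eqref{eq:GHP} to
\[
u(x,t)=\Big(M+O\big(t^{-(1-\frac1{2s})}\big)\Big)P_s(|x|,t)\qquad\text{uniformly in }x\in\R^n,
\]
for every viscosity solution, however it was obtained. The rate is optimal for all $n$ and $s$ (Theorem \ref{thm:opt}), and the example that shows this violates the Aleksandrov principle (Corollary \ref{cor:alek}). Finally, a smooth radial datum can have two viscosity solutions (Theorem \ref{thm:nonuniq}).

The rate is slower than the rate $t^{-1/(2s)}$ of the linear one-dimensional equation. A heuristic reason is that a nearly radial solution follows the linear equation on each line through the origin, and different lines exchange mass only through the origin. The probability that the stable process has not hit that point by time $t$ is of order $t^{-(1-1/(2s))}$.

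\subsection{Related literature}

For the local equation we refer to \cite{JK}. Convergence to radial profiles in the local setting is proved in \cite{PoV,PaV}, by trapping the solution between radial ones and closing the gap with Aleksandrov reflection. We also use radial envelopes, but we have to close the gap differently. For the linear fractional heat equation see \cite{BSV,Vaz}. The evolution problems in \cite{CJ,Fej} involve other nonlocal infinity Laplacians.

The definition of \cite{TEJV} relaxes the equation at critical points of the test function. Its stationary counterpart is discussed in \cite[Section 2.3]{BCF}, where uniqueness is shown to fail for Dirichlet problems with suitable exterior data. Theorem \ref{thm:nonuniq} shows that the failure also occurs for the Cauchy problem. Its proof exploits a discrepancy between $\ifl$ and the radial operator that was observed in \cite[Section 6.2]{TEJV}.

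Several tools are borrowed. Lemma \ref{lem:point} follows an argument of \cite{CS}. The H\"older estimate combines the Ishii--Lions method \cite{IL} with the cusp barriers of \cite{BCF}; see \cite{BGS} for a related use of that method. The functions $h$ and $W$ of Section \ref{sec:heat} are known from the excursion theory of stable processes \cite{YYY}, and we prove the properties that we need.

\section{Preliminaries and statement of main results}

Throughout the paper
\[
\alpha:=2s\in(1,2),\qquad \beta:=1-\frac1\alpha,\qquad \gamma:=\frac{\alpha-1}2 .
\]
The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We often write $g(t)$ for $g(\cdot,t)$. For a unit vector $e$ we set
\[
L_e\phi(x):=C_s\int_0^\infty\big(\phi(x+\eta e)+\phi(x-\eta e)-2\phi(x)\big)\frac{\dd\eta}{\eta^{1+\alpha}}.
\]
The same operator on $\R$ is denoted by $L$, and $C_s$ is chosen so that $L$ has symbol $-|\xi|^\alpha$. The kernel of $S_t:=e^{tL}$ is $P=P_s$.

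\subsection{The operator and viscosity solutions}

For $\ve>0$ let
\[
\mathcal L_\ve[\phi](x):=C_s\sup_{|y|=1}\int_\ve^\infty\frac{\phi(x+\eta y)-\phi(x)}{\eta^{1+\alpha}}\dd\eta+C_s\inf_{|y|=1}\int_\ve^\infty\frac{\phi(x+\eta y)-\phi(x)}{\eta^{1+\alpha}}\dd\eta .
\]
Let $\phi$ be bounded and $C^2$ near $x$. If $\nabla\phi(x)\ne0$, then $\ifl\phi(x)=L_e\phi(x)$ with $e=\nabla\phi(x)/|\nabla\phi(x)|$. If $\nabla\phi(x)=0$, then $\ifl\phi(x)=\mathcal L_0[\phi](x)=\lim_{\ve\to0}\mathcal L_\ve[\phi](x)$.

\begin{definition}[{\cite[Definition 4.3]{TEJV}}]\label{def:visc}
A bounded continuous function $u$ on $\R^n\times[0,\infty)$ with $u(\cdot,0)=u_0$ is a \emph{viscosity solution} of \eqref{eq:CP} if both $u$ and $-u$ have the following property. Let $t_0>0$, and let $\phi$ be $C^2$ in a ball centred at $(x_0,t_0)$ and bounded and uniformly continuous outside it. If $u-\phi$ has a global maximum at $(x_0,t_0)$ that is strict in the ball, then at that point
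\[
\partial_t\phi\le\ifl\phi\quad\text{if }\nabla\phi\ne0,\qquad\qquad \partial_t\phi\le\sup_{|e|=1}L_e\phi\quad\text{if }\nabla\phi=0.
\]
\end{definition}

We recall the existence result \cite[Theorem 2.2 and Section 4.1]{TEJV}. Let $u_0$ be bounded and uniformly continuous, and define
\begin{equation}\label{eq:scheme}
U^0=u_0,\qquad U^{j+1}=U^j+\tau\mathcal L_\ve[U^j],\qquad t_j=j\tau,\qquad 0<\tau\le s\ve^{\alpha}/C_s .
\end{equation}
Along a sequence $\ve\to0$, the linear interpolants in time of the $U^j$ converge locally uniformly to a viscosity solution. We call such a limit a \emph{constructed solution}.

\subsection{Asymptotic behaviour}

\begin{theorem}[Convergence in relative error]\label{thm:main}
Let $u$ be any viscosity solution of \eqref{eq:CP} with $|u_0(x)|\le K(1+|x|)^{-1-2s}$ for some $K$. Then there is $M\in\R$ such that
\[
E(t):=\sup_{x\in\R^n}\left|\frac{u(x,t)}{P_s(|x|,t)}-M\right|\longrightarrow0\qquad\text{as }t\to\infty .
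\]
Moreover:
\begin{enumerate}[\rm (a)]
\item If $u_0\ge0$ and $u_0\not\equiv0$, then $M>0$.
\item If $M\ne0$, there is $C$, depending on $u$, such that
\[
E(t)\le Ct^{-(1-\frac1{2s})}\qquad\text{for all }t\ge1 .
\]
In particular, $|u(x,t)-MP_s(|x|,t)|\le C/t$ for $t\ge1$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) apply to all the data for which \eqref{eq:GHP} was proved.

\begin{theorem}[Optimality of the rate]\label{thm:opt}
Let $f\in C_c^\infty(-1,1)$ be even and nonincreasing on $[0,1)$, with $\int f=1$. Let $\chi\in C_c^\infty(\R^{n-1})$ satisfy $0\le\chi\le1$ and $\chi=1$ in $B_2$. Set
\[
u_0(x):=\chi(x_1,\dots,x_{n-1})f(x_n).
\]
There is $c>0$ such that every viscosity solution of \eqref{eq:CP} satisfies $u(re_n,t)=S_tf(r)$ and
\[
u(t^{\frac1{2s}}e_1,t)-u(t^{\frac1{2s}}e_n,t)\ge\frac ct\qquad\text{for all }t\ge1 .
\]
Hence $M=1$ and $E(t)\asymp t^{-(1-\frac1{2s})}$ for $t\ge1$.
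\end{theorem}

\begin{corollary}[Failure of the Aleksandrov principle]\label{cor:alek}
Let $u$ be as in Theorem \ref{thm:opt}. For every large $t$ there are a half-space $\Pi$ containing the support of $u_0$ and a point $x\in\Pi$ such that $u(x,t)<u(x^*,t)$, where $x^*$ is the reflection of $x$ across $\partial\Pi$.
\end{corollary}

\begin{remark}
\begin{enumerate}[(a)]
\item We have $|\partial_rS_tf|\le Ct^{-1/s}$. So in Theorem \ref{thm:opt} the level set through $t^{1/(2s)}e_1$ can meet the $x_n$-axis only at points closer to the origin by at least $ct^{1/s-1}$. The level set is round in the self-similar scale, although its absolute distortion tends to infinity.
\item Moving the centre or the time origin of $P_s$ changes it by $o(1/t)$, so this does not improve the rate.
\end{enumerate}
\end{remark}

\subsection{Non-uniqueness}

\begin{theorem}[Two solutions with the same datum]\label{thm:nonuniq}
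There is an even function $0\le\Phi\in C_c^\infty(\R)$ such that, for $u_0(x)=\Phi(|x|)$, the smooth function $S_t\Phi(|x|)$ is a viscosity solution of \eqref{eq:CP} that differs from every constructed solution.
\end{theorem}

\section{The one-dimensional fractional heat equation}\label{sec:heat}

Write $P(r,t)=t^{-1/\alpha}F(r^2t^{-2/\alpha})$. By subordination to the Gaussian, $(-\pi)^{-k}F^{(k)}(r^2)$ is the fractional heat kernel at time $1$ in dimension $1+2k$. In dimension $d$ that kernel is comparable to $(1+|r|)^{-d-\alpha}$, see \cite{BG}. Therefore
\begin{equation}\label{eq:F}
(-1)^kF^{(k)}(r^2)\asymp(1+|r|)^{-1-2k-\alpha},\qquad k\ge0 .
\end{equation}
By scaling,
\begin{equation}\label{eq:P}
P\asymp\frac{t}{(|r|+t^{1/\alpha})^{1+\alpha}},\qquad|\partial_r^kP|\le\frac{C_kt}{(|r|+t^{1/\alpha})^{1+\alpha+k}},\qquad|\partial_tP|\le\frac CtP,
\end{equation}
and hence
\begin{equation}\label{eq:smooth}
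\|\partial_r^kS_tf\|_\infty\le C_k\min\big\{t^{-k/\alpha}\|f\|_\infty,\ t^{-(k+1)/\alpha}\|f\|_1\big\}.
\end{equation}
Let $\mathcal R$ be the class of continuous even functions on $\R$ that are nonincreasing on $[0,\infty)$ and vanish at infinity. If $0\not\equiv f\in\mathcal R$, then
\begin{equation}\label{eq:mono}
-\partial_rS_tf(r)=\int_0^\infty\big(P(r-y,t)-P(r+y,t)\big)\,(-\mathrm df(y))>0\qquad\text{for }r,t>0 .
\end{equation}

\begin{lemma}[Linear convergence]\label{lem:lin}
If $|f|\le P(t_0)$ and $t\ge2t_0$, then
\[
\Big|S_{t-t_0}f-\Big(\int f\Big)P(t)\Big|\le C\,(t_0/t)^{1/\alpha}P(t).
\]
\end{lemma}

\begin{proof}
By scaling we take $t_0=1$. Put $\tau=t-1$ and $\ell=\tau^{1/\alpha}$. By \eqref{eq:P}, $|P(t)-P(\tau)|\le CP(t)/t$, so it suffices to estimate $\int(P(r-y,\tau)-P(r,\tau))f(y)\dd y$. For $|y|\le(|r|+\ell)/2$ the difference of kernels is at most $C|y|\ell^{-1}P(r,\tau)$, and $\int|y||f|\le C$ because $\alpha>1$. On the remaining set, $|f(y)|\le C\tau^{-1}P(r,\tau)$ and the integral of $|f|$ is at most $C/\tau$. This set therefore contributes at most $C\tau^{-1}P(r,\tau)$.
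\end{proof}

\begin{lemma}[Cusps]\label{lem:cusp}
Let $h(r):=\frac1{2\pi}\int_\R(1-\cos r\xi)|\xi|^{-\alpha}\dd\xi=c_\alpha|r|^{\alpha-1}$. Then
\[
S_\tau h=h+\int_0^\tau P(\sigma)\dd\sigma .
\]
Moreover, there are $c_0,\vartheta>0$ such that $L_e|\cdot|^\gamma(z)\le-c_0|z|^{\gamma-\alpha}$ whenever $z\in\R^n\setminus\{0\}$ and the lines $\R e$ and $\R z$ form an angle of at most $\vartheta$.
\end{lemma}

\begin{proof}
We have $S_\tau h(r)-h(r)=\frac1{2\pi}\int(1-e^{-\tau|\xi|^\alpha})|\xi|^{-\alpha}\cos(r\xi)\dd\xi$, which is the stated identity. Dividing by $\tau$ and letting $\tau\to0$ gives $Lh=0$ away from $0$. The function $p\mapsto L|\cdot|^p(1)$ is strictly convex on $[0,\alpha)$ and vanishes at $p=0$ and $p=\alpha-1$. It is therefore negative at $p=\gamma$. The last claim follows by homogeneity and continuity in $e$.
\end{proof}

\begin{lemma}[A solution vanishing at the origin]\label{lem:W}
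There is a continuous function $W(r,t)=t^{-1}W(rt^{-1/\alpha},1)$, even in $r$, with $W(0,t)=0$, such that $W$ is smooth and positive and $\partial_tW=LW$ for $r\ne0$. It satisfies
\begin{equation}\label{eq:W}
|\partial_r^kW(r,1)|\le C\min\{|r|^{\alpha-1-k},|r|^{-1-\alpha-k}\},\qquad k=0,1,2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q(r,t):=\int_0^tP(r,\sigma)(t-\sigma)^{-\beta}\dd\sigma$. By scaling, $Q(r,t)=q(rt^{-1/\alpha})$. The function $q$ is bounded, even and smooth away from $0$, and $q'<0$ on $(0,\infty)$. For $k\ge1$, \eqref{eq:P} gives
\[
|q^{(k)}(r)|\le C\int_0^1\frac{\sigma(1-\sigma)^{-\beta}}{(|r|+\sigma^{1/\alpha})^{1+\alpha+k}}\dd\sigma\le C\min\{|r|^{\alpha-1-k},|r|^{-1-\alpha-k}\}.
\]
Set $W:=\partial_tQ$, so that $W(r,1)=-rq'(r)/\alpha$. Positivity and \eqref{eq:W} follow. By Duhamel's formula, $\partial_tQ-LQ=t^{-\beta}\delta_0$ in the sense of distributions. Differentiating in $t$ gives the equation for $r\neq0$.
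\end{proof}

\section{Comparison with symmetric solutions}

We first give a local form of Definition \ref{def:visc}. If $u$ is touched from above by a $C^2$ function, its second differences at the contact point are at most $C\min\{\eta^2,1\}$. So $L_eu$ is defined there, with values in $[-\infty,\infty)$. The same applies from below.

\begin{lemma}[Pointwise inequalities]\label{lem:point}
Let $u$ be a viscosity solution, and let $\phi$ be $C^2$ near $(x_0,t_0)$, with $t_0>0$. If $u-\phi$ has a local maximum (resp.\ minimum) at $(x_0,t_0)$, then there is a unit vector $e$ such that, at that point,
\[
\nabla\phi\in\R e\qquad\text{and}\qquad\partial_t\phi\le L_eu\quad(\text{resp.\ }\partial_t\phi\ge L_eu).
\]
\end{lemma}

\begin{proof}
Consider a maximum. After adding a constant and a quartic term, we may assume that $\phi=u$ at $(x_0,t_0)$ and $\phi>u$ in a punctured neighbourhood. Let $0\le\chi_\delta\le1$ be continuous, equal to $1$ in $B_\delta(x_0,t_0)$, and supported in $B_{2\delta}(x_0,t_0)$. Let $u^k\ge u$ be uniformly bounded Lipschitz functions converging to $u$ locally uniformly, for instance sup-convolutions.

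For small $\delta$, the function $\chi_\delta\phi+(1-\chi_\delta)u^k$ is admissible in Definition \ref{def:visc}. Letting $k\to\infty$, we find a unit vector $e_\delta$ with $\nabla\phi\in\R e_\delta$ and $\partial_t\phi\le L_{e_\delta}\phi_\delta$, where $\phi_\delta:=\chi_\delta\phi+(1-\chi_\delta)u$. Since $\phi_\delta\le\phi$ near $(x_0,t_0)$, the second differences of $\phi_\delta$ are at most $C\min\{\eta^2,1\}$, uniformly in $\delta$. Let $\delta\to0$ along a sequence with $e_\delta\to e$, and apply Fatou's lemma.
\end{proof}

If $u(\cdot,t_0)-\psi$ has a global maximum at $x_0$, then $L_eu\le L_e\psi$ at that point. Hence the property in Lemma \ref{lem:point} is equivalent to Definition \ref{def:visc}. In particular, the class of viscosity solutions is invariant under translations in space and forward in time, under multiplication by real constants, and under $u\mapsto u(\lambda x,\lambda^\alpha t)$.

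\begin{proposition}[Comparison]\label{prop:comp}
Let $u$ be a viscosity solution whose datum $u_0$ vanishes at infinity. Then $u(x,t)\to0$ as $|x|\to\infty$, uniformly for bounded $t$. Moreover, for $f\in\mathcal R$:
\begin{enumerate}[\rm (a)]
\item If $u_0(x)\le f(|x|)$, then $u(x,t)\le S_tf(|x|)$.
\item If $u_0(x)\ge f(|x|)$, then $u(x,t)\ge S_tf(|x|)$.
\item If $u_0(x)\le f(x_n)$, then $u(x,t)\le S_tf(x_n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $T,\nu>0$. In each step we let $\nu\to0$ at the end.

\step1{Decay} Let $\psi(x)=(1+|x-z|^2)^{1/2}$. Since $\alpha>1$, we have $|L_e\psi|\le C_1$ for all $e$ and $z$. For $\delta>0$, the function $u-\delta(\psi+C_1t)-\nu/(T-t)$ attains its maximum over $\R^n\times[0,T)$. By Lemma \ref{lem:point}, it can do so only at $t=0$. Thus
\[
u(z,t)\le\sup_x\big(u_0(x)-\delta|x-z|\big)+\delta(1+C_1t).
\]
Let $|z|\to\infty$ and then $\delta\to0$, and argue likewise for $-u$.

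\step2{Radial barriers} Put $v(r,t)=S_tf(r)$ and $V(x,t)=v(|x|,t)$. For $t>0$, $V$ is smooth and $\partial_tV=L_eV$ for \emph{every} unit $e$ with $\nabla V\in\R e$. Indeed, this is trivial if $f\equiv0$. Otherwise, \eqref{eq:mono} forces $e=\pm x/|x|$ when $x\neq0$, and at $x=0$ all directions give the same value.

If $u-V-\nu/(T-t)$ were positive somewhere, it would attain its maximum at a positive time. There, Lemma \ref{lem:point} would give
\[
\partial_tV<L_eu\le L_eV=\partial_tV .
\]
This proves (a), and (b) is proved in the same way.

\step3{One-dimensional barriers} We may assume $f\not\equiv0$. Let $\delta>0$, and let $\omega$ be the modulus of continuity of $f$. Suppose that $u-v(|x_n|+\delta,t)-\nu/(T-t)$ exceeds $\omega(\delta)$ somewhere. Then it attains its maximum at a positive time, say at a point with $x_n\ge0$.

Now $v(|x_n|+\delta,t)\le v(x_n+\delta,t)$, with equality for $x_n\ge0$. So $u-v(x_n+\delta,t)-\nu/(T-t)$ has a global maximum at the same point. There the gradient of the test function is a nonzero multiple of $e_n$, and we reach the same contradiction as in Step 2. Let $\delta\to0$.
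\end{proof}

For $u$ as in Proposition \ref{prop:comp}, define the envelopes
\[
A(r,t):=\sup_{|x|\ge|r|}u(x,t),\qquad I(r,t):=\inf_{|x|\le|r|}u(x,t).
\]
Then $A(t)\in\mathcal R$. If $u(t)\ge0$, then also $I(t)\in\mathcal R$, and $u$ remains nonnegative. Since $S_\tau$ preserves $\mathcal R$, Proposition \ref{prop:comp} gives
\begin{equation}\label{eq:env}
A(t+\tau)\le S_\tau A(t),\qquad\text{and}\qquad I(t+\tau)\ge S_\tau I(t)\quad\text{if }u(t)\ge0 .
\end{equation}

\section{A H\"older estimate}

The next lemma will be applied both to $u$ and to its deviation from a radial solution.

\begin{lemma}\label{lem:holder}
Let $w$ be continuous on $\R^n\times(-2,2)$ with $|w|\le1$. Let $b$ be a vector field on $B_2\times(-2,2)$ with $|b|\le\Lambda$. Assume that, at each point of $B_2\times(-2,2)$ where $w-\phi$ has a local maximum (resp.\ minimum) and $\phi$ is locally $C^2$, there is a unit vector $e$ with
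\[
\nabla\phi+b\in\R e\qquad\text{and}\qquad\partial_t\phi\le L_ew+\Lambda\quad(\text{resp.\ }\partial_t\phi\ge L_ew-\Lambda).
\]
Then $|w(y,0)-w(0,0)|\le K|y|^\gamma$ for all $y\in\R^n$, with $K=K(n,s,\Lambda)$.
\end{lemma}

\begin{proof}
Fix a smooth bounded function $\chi\ge0$ with bounded derivatives, such that $\chi(0,0)=0$ and $\chi\ge2$ outside $B_1\times(-1,1)$. Let $K\ge2$, and suppose that $w(0,0)-w(y,0)>K|y|^\gamma$ for some $y$. Then
\[
w(x,t)-w(y,t')-K|x-y|^\gamma-k(t-t')^2-\chi(x,t)
\]
has a positive supremum, bounded below independently of $k$. For large $k$ it is attained at a point with $(x,t)\in B_1\times(-1,1)$, $|x-y|\le1$ and $|t-t'|\le(2/k)^{1/2}$. By uniform continuity of $w$ on compact sets, $z:=x-y\ne0$ if $k$ is large.

Let $p=K\gamma|z|^{\gamma-2}z$, so that $|p|\ge K\gamma$. The hypothesis provides a direction $e$ at $(x,t)$ and a direction $e'$ at $(y,t')$. They are parallel to $p+\nabla\chi(x,t)+b(x,t)$ and to $p+b(y,t')$, respectively. If $K$ is large, both lines form an angle of at most $\vartheta$ with $\R z$. The maximum is global in $x$ and in $y$, so Lemma \ref{lem:cusp} gives
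\begin{align*}
2k(t-t')+\partial_t\chi&\le L_ew(x,t)+\Lambda\le-c_0K|z|^{\gamma-\alpha}+L_e\chi+\Lambda,\\
2k(t-t')&\ge L_{e'}w(y,t')-\Lambda\ge c_0K|z|^{\gamma-\alpha}-\Lambda .
\end{align*}
As $|z|\le1$, we get $2c_0K\le C+2\Lambda$, which is false for large $K$. The same argument applies to $-w$.
\end{proof}

Taking $b=0$ and rescaling, we obtain for every viscosity solution
\begin{equation}\label{eq:holder}
|u(x,t)-u(y,t)|\le C\Big(\frac{|x-y|}{t^{1/\alpha}}\Big)^\gamma\sup_{\tau\ge t/2}\|u(\tau)\|_\infty .
\end{equation}

\section{Convergence to a radial profile}\label{sec:conv}

In this section and the next, $u$ is as in Theorem \ref{thm:main}. By \eqref{eq:P} and Proposition \ref{prop:comp} applied to $\pm u$,
\begin{equation}\label{eq:up}
|u(x,t)|\le CP(|x|,t+1)\le CP(|x|,t)\qquad\text{for }t\ge1 .
\end{equation}
We use the rescaled solutions $u^T(x,t):=T^{1/\alpha}u(T^{1/\alpha}x,Tt)$ and their envelopes $A^T$ and $I^T$. This scaling preserves $P$ and integrals in $r$. By \eqref{eq:holder} and \eqref{eq:up},
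\begin{equation}\label{eq:equi}
|u^T(x,t)-u^T(y,t)|\le C|x-y|^\gamma\qquad\text{for }t\ge1,\ T\ge2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}, except part {\rm(b)}]
\ \par
\step1{The upper envelope} By \eqref{eq:env}, $a(t):=\int_\R A(r,t)\dd r$ decreases to a limit $M_+\ge0$. For $t_0\ge1$ and $t\ge2t_0$, Lemma \ref{lem:lin} and \eqref{eq:up} give
\[
A(t)\le S_{t-t_0}A(t_0)\le\big(a(t_0)+C(t_0/t)^{1/\alpha}\big)P(t).
\]
Hence
\begin{equation}\label{eq:Aup}
A(t)\le(M_++o(1))P(t)\qquad\text{uniformly in $r$, as }t\to\infty .
\end{equation}
Since $a\ge M_+$, it follows that
\begin{equation}\label{eq:AL1}
A^T(1)\to M_+P(1)\quad\text{in }L^1(\R)\quad\text{as }T\to\infty .
\end{equation}
Suppose that $M_+>0$. By \eqref{eq:AL1}, $\max u^T(\cdot,1)\ge M_+P(0,1)-o(1)$. By \eqref{eq:Aup},
\begin{equation}\label{eq:maxpt}
\text{the maximum points of $u^T(\cdot,1)$ tend to $0$ as $T\to\infty$.}
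\end{equation}
Then \eqref{eq:equi} gives
\begin{equation}\label{eq:centre}
u^T(0,1)\to M_+P(0,1).
\end{equation}
Let $M_-$ be the corresponding constant for $-u$. By \eqref{eq:centre}, $M_+$ and $M_-$ cannot both be positive. If both vanish, \eqref{eq:Aup} for $\pm u$ gives $E(t)\to0$ with $M=0$. Otherwise, changing the sign of $u$ if necessary, we assume from now on that $M:=M_+>0$ and $M_-=0$.

\step2{The solution becomes nonnegative} By \eqref{eq:equi} and \eqref{eq:centre}, there are $c>0$ and $\rho\in(0,1)$ such that $u^T\ge c$ in $B_\rho\times[1,2]$ for all large $T$. Let
\[
V(x,t):=-\delta(2-t)P(|x|,1),
\]
where $\delta>0$ is small. Since $M_-=0$, we have $u^T(\cdot,1)\ge V(\cdot,1)$ for large $T$.

Suppose that $u^T-V+\nu/(2-t)$ is negative somewhere in $\R^n\times[1,2)$, for some $\nu>0$. It then attains its minimum at a point $(x_0,t_0)$ with $t_0>1$. There $u^T<0$, so $|x_0|\ge\rho$ and $\nabla V$ is a nonzero multiple of $e=x_0/|x_0|$. The line $x_0+\R e$ contains a diameter of $B_\rho$, on which $u^T-V\ge c$. Therefore
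\[
L_e(u^T-V)(x_0,t_0)\ge2C_sc\rho\,(|x_0|+\rho)^{-1-\alpha}\ge c_1P(|x_0|,1),
\]
with $c_1$ independent of $\delta$. Also $|L_eV|\le\delta|\partial_tP(|x_0|,1)|\le C\delta P(|x_0|,1)$. Lemma \ref{lem:point} now gives $\delta\ge c_1-C\delta$, which is false for small $\delta$.

Thus $u^T(\cdot,2)\ge0$, and so $u(t)\ge0$ for all large $t$.

\step3{The lower envelope} For large $t$, by \eqref{eq:env}, $i(t):=\int_\R I(r,t)\dd r\le a(t)$ increases to a limit $M'$. As in Step 1, $I(t)\ge(M'-o(1))P(t)$ uniformly in $r$, and $I^T(1)\to M'P(1)$ in $L^1(\R)$. By \eqref{eq:equi}, $|I^T(r,1)-u^T(0,1)|\le C|r|^\gamma$. Passing to the limit with \eqref{eq:centre}, we get
\[
|M'P(r,1)-MP(0,1)|\le C|r|^\gamma .
\]
Hence $M'=M$. Since $I(|x|,t)\le u(x,t)\le A(|x|,t)$, we conclude that $E(t)\to0$.

\step4{Part {\rm(a)}} If $0\le u_0\not\equiv0$, then $u_0(x)\ge f(|x-z|)$ for some $z$ and some nonzero $f\in\mathcal R$. By Proposition \ref{prop:comp}(b), $u(z,t)\ge S_tf(0)\ge ct^{-1/\alpha}$ for $t\ge1$. Hence $M_+>0$ by \eqref{eq:Aup}.
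\end{proof}

\section{The rate of convergence}\label{sec:rate}

We continue with $M>0$, and consider only times so large that $u\ge0$. Set
\[
D:=A-I\ge0,\qquad d(t):=\int_\R D(r,t)\dd r=a(t)-i(t).
\]
We know that
\begin{equation}\label{eq:D}
D(t+\tau)\le S_\tau D(t),\qquad i(t)\le M\le a(t),\qquad d(t)\downarrow0 .
\end{equation}
The key point is that $D(0,t)=\max u(\cdot,t)-u(0,t)$ is superlinearly small in terms of $d$, on average in time. Thus $D$ nearly satisfies a Dirichlet condition at $r=0$.

\begin{lemma}[The gap at the origin]\label{lem:gap}
Let $\kappa:=\gamma(\alpha-1)/6$. For all large $T$,
\[
\int_{2T}^{4T}D(0,t)\dd t\le CT^\beta d(T)^{1+\kappa}.
\]
\end{lemma}

\begin{proof}
We replace $u$ by $u^T$ and drop the superscript. With $\ve:=d(1)$, we have to show that $\int_2^4D(0,t)\dd t\le C\ve^{1+\kappa}$, with $C$ independent of $T$. Note that $\ve$ is small when $T$ is large. By \eqref{eq:D} we may assume $\ve>0$.

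Let $v(t):=S_{t-1}A(1)$ and $V(x,t):=v(|x|,t)$. For $t\in[3/2,5]$, the derivatives of $v$ and $V$ are bounded uniformly in $T$. For these $t$, by \eqref{eq:env} and \eqref{eq:smooth},
\begin{equation}\label{eq:close}
I\le u\le A\le v\qquad\text{and}\qquad v-I\le S_{t-1}D(1)\le C_1\ve .
\end{equation}
By \eqref{eq:AL1}, \eqref{eq:smooth} and $F'(0)<0$, there are $c_1,r_1>0$ such that, for large $T$,
\begin{equation}\label{eq:conc}
\partial_{rr}v\le-c_1\qquad\text{for }|r|\le r_1,\ t\in[3/2,5].
\end{equation}
Fix $t\in[2,4]$, let $x^*$ be a maximum point of $u(\cdot,t)$, and put $r^*=|x^*|$. By \eqref{eq:maxpt}, $r^*\le r_1$ for large $T$.

\step1{Continuity at the scale $\rho:=\sqrt\ve$} Let
\[
w(y,\sigma):=\frac{(u-V)(\rho y,t+\rho^\alpha\sigma)}{C_1\ve},\qquad|\sigma|<2,
\]
so that $|w|\le1$. By Lemma \ref{lem:point}, $w$ satisfies the inequalities of Lemma \ref{lem:holder}, with vector field $b=\rho(C_1\ve)^{-1}\nabla V$ and with error term $\rho^\alpha(C_1\ve)^{-1}|L_eV-\partial_tV|$. Here $V$ is evaluated at $(\rho y,t+\rho^\alpha\sigma)$.

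Both $\nabla V$ and $L_eV-\partial_tV$ vanish at the origin and are Lipschitz in space, uniformly in $e$. So for $|y|<2$ we have $|b|\le C$, and the error term is at most $C\rho^{\alpha-1}\le C$. Lemma \ref{lem:holder} applies. As $V(x^*,t)\le V(0,t)$, it gives
\begin{equation}\label{eq:D0}
D(0,t)\le(u-V)(x^*,t)-(u-V)(0,t)\le C\ve\,(r^*/\sqrt\ve)^\gamma .
\end{equation}

\step2{A displaced maximum costs mass} Let $\tau:=\Lambda\ve^{\alpha/2}$ and $g:=S_\tau A(t-\tau)$. Then $g-v(t)=S_\tau\big(A(t-\tau)-v(t-\tau)\big)$. By \eqref{eq:close} and \eqref{eq:smooth},
\[
|g''-\partial_{rr}v(t)|\le C\ve\tau^{-2/\alpha}=C\Lambda^{-2/\alpha}.
\]
We fix $\Lambda$ so that this is at most $c_1/2$, and take $T$ so large that $\tau\le1/2$. By \eqref{eq:conc}, $g''\le-c_1/2$ on $[-r^*,r^*]$. On this interval $A(t)$ is constant, and $g\ge A(t)$ everywhere. Since $g$ is even, it follows that
\[
g(r)-A(r,t)\ge g(r)-g(r^*)\ge\frac{c_1}4\big((r^*)^2-r^2\big)\qquad\text{for }|r|\le r^*.
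\]
Integrating,
\begin{equation}\label{eq:mass}
\frac{c_1}3(r^*)^3\le\int_\R\big(g-A(t)\big)\dd r=a(t-\tau)-a(t).
\end{equation}

\step3{Averaging in time} Since $M\le a(t)\le M+\ve$ for $t\ge1$,
\[
\int_2^4\big(a(t-\tau)-a(t)\big)\dd t=\int_{2-\tau}^2a-\int_{4-\tau}^4a\le\tau\ve=\Lambda\ve^{1+\alpha/2}.
\]
By \eqref{eq:D0}, \eqref{eq:mass} and Jensen's inequality,
\[
\int_2^4D(0,t)\dd t\le C\ve^{1-\frac\gamma2+\frac\gamma3(1+\frac\alpha2)}=C\ve^{1+\kappa}.\qedhere
\]
\end{proof}

\begin{lemma}[Decay of the gap]\label{lem:d}
For all large $t$, $d(t)\le Ct^{-\beta}$.
\end{lemma}

\begin{proof}
Let $J(t):=\int_\R D(r,t)h(r)\dd r$, which is finite by \eqref{eq:up}. By \eqref{eq:D} and Lemma \ref{lem:cusp},
\[
J(t+\tau)\le\int_\R D(t)\,S_\tau h\dd r=J(t)+\int_0^\tau\big(S_\sigma D(t)\big)(0)\dd\sigma .
\]
The function $D$ is bounded and uniformly continuous on bounded time intervals. Summing over a partition and refining it, we obtain
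\[
J(t_2)\le J(t_1)+\int_{t_1}^{t_2}D(0,t)\dd t .
\]
For $k\ge k_0$, with $k_0$ large, write $J_k=J(2^k)$, $d_k=d(2^k)$ and $y_k=2^{k\beta}d_k$. By Lemma \ref{lem:gap},
\begin{equation}\label{eq:rec1}
J_{k+2}\le J_{k+1}+Cy_kd_k^\kappa .
\end{equation}
Next, $\|D(2^{k+1})\|_\infty\le C2^{-k/\alpha}d_k$ by \eqref{eq:D} and \eqref{eq:smooth}. Splitting the integral that defines $d_{k+1}$ at $|r|=\delta2^{k/\alpha}$, we get
\[
d_{k+1}\le C\delta d_k+C\delta^{1-\alpha}2^{-k\beta}J_{k+1}.
\]
For a fixed small $\delta$ this yields
\begin{equation}\label{eq:rec2}
y_{k+1}\le\tfrac12y_k+CJ_{k+1}.
\end{equation}
Let $N_k:=1+\max_{k_0\le j\le k}J_j$. By \eqref{eq:rec2} and induction, $y_k\le CN_k$. Then \eqref{eq:rec1} gives
\[
N_{k+2}\le(1+Cd_k^\kappa)N_{k+1}.
\]
Since $d_k\to0$, we first get $N_k\le C2^{k\beta/2}$, and so $d_k\le C2^{-k\beta/2}$. But then $\sum_kd_k^\kappa<\infty$, so $N_k$ and $y_k$ are bounded. As $d$ is monotone, the lemma follows.
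\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(b)}]
Let $t$ be so large that also $E(t)\le M$. Since $P(t)\in\mathcal R$, both $A(t)-MP(t)$ and $I(t)-MP(t)$ are bounded in absolute value by $E(t)P(t)$. By \eqref{eq:D}, their integrals are bounded in absolute value by $d(t)$. For $\Lambda\ge2$, \eqref{eq:env} and Lemma \ref{lem:lin} therefore give
\[
E(\Lambda t)\le d(t)+C_2\Lambda^{-1/\alpha}E(t),
\]
with $C_2$ independent of $\Lambda$. Since $\beta<1/\alpha$, we can fix $\Lambda$ with $C_2\Lambda^{\beta-1/\alpha}\le1/2$. By Lemma \ref{lem:d},
\[
(\Lambda t)^\beta E(\Lambda t)\le C+\tfrac12t^\beta E(t)\qquad\text{for all large }t.
\]
By \eqref{eq:up}, $E$ is bounded on $[1,\infty)$. Hence $t^\beta E(t)$ is bounded there too.
\end{proof}

\section{Optimality of the rate}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Let $v(r,t)=S_tf(r)$, and let $\Sigma$ be the segment $[-e_1,e_1]$. For each $z\in\Sigma$ we have $f(|x-z|)\le u_0(x)\le f(x_n)$. By Proposition \ref{prop:comp},
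\begin{equation}\label{eq:sand}
v(|x|,t)\le v(\dist(x,\Sigma),t)\le u(x,t)\le v(x_n,t).
\end{equation}
In particular $u(re_n,t)=v(r,t)$, and $M=1$ by Lemma \ref{lem:lin}. We now build a lower barrier with an excess of order $1/t$ in the direction $e_1$.

\step1{A corrector} Set
\[
\mu:=\frac{(\alpha-1)^2}{40},\qquad\sigma:=\beta\mu,\qquad m:=\alpha+\frac12,
\]
and
\[
\zeta(r):=(1+Kr^2)^{-m/2},\qquad Z(r,t):=t^{-1-\sigma}\zeta(rt^{-1/\alpha}).
\]
We claim that $K,\Lambda,c>0$ can be fixed so that
\begin{equation}\label{eq:Z}
\Lambda\sigma W+\partial_tZ-LZ\ge c(1+r)^{-m}\qquad\text{for }r>0,\ t=1 .
\end{equation}
At $t=1$ we have $\partial_tZ-LZ=-(1+\sigma)\zeta-r\zeta'/\alpha-L\zeta$. Since $-L\zeta(0)$ is a positive multiple of $K^{\alpha/2}$, this expression is positive near $r=0$ for a large $K$, which we fix.

As $r\to\infty$ we have $L\zeta=O(r^{-1-\alpha})=o(\zeta)$, because $\zeta$ is integrable and $\zeta''=O(r^{-m-2})$. So the expression is asymptotic to $(m/\alpha-1-\sigma)\zeta$, and $m/\alpha-1>1/4>\sigma$. On the remaining compact subset of $(0,\infty)$, $W$ is positive, and we take $\Lambda$ large. This proves \eqref{eq:Z}.

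\step2{The barrier} Write $r=|x|$ and $\theta=x/|x|$. For $t\ge1$ and small $\delta>0$, define
\[
V(x,t):=v(r,t)+\delta\big(\theta_1^2-\lambda(t)\big)W(r,t)-\delta^{1+\mu}Z(r,t),\qquad\lambda(t):=\Lambda\delta^\mu(1-t^{-\sigma}).
\]
We take $\delta$ so small that $0\le\lambda\le1/2$. The function $V$ is continuous and vanishes as $|x|\to\infty$. We will prove that, for small $\delta$, the following hold at every point where $V>v$:
\begin{enumerate}[\rm (i)]
\item $x\ne0$, $\nabla V\ne0$, and $\partial_tV<L_eV$ for $e=\nabla V/|\nabla V|$;
\item if $t=1$, then $V\le u$.
\end{enumerate}
Let $(x_0,t_0)$ be such a point. Then $x_0\ne0$, because $W(0,t)=0$. We rescale with $T=t_0$ as in Section \ref{sec:conv}, so that the point is at time $1$, and we keep the names $V$ and $x_0$. With $\ve:=\delta t_0^{-\beta}\le\delta$, the rescaled barrier is
\[
V=S_t\tilde f(r)+\ve G,\qquad G(x,t):=\big(\theta_1^2-\lambda(t_0t)\big)W(r,t)-\ve^\mu Z(r,t).
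\]
Here $\tilde f\in\mathcal R$ is supported in $[-1,1]$ and has integral $1$. Note that $\partial_t[\lambda(t_0t)]=\Lambda\sigma\ve^\mu$ at $t=1$. The constants below do not depend on $\delta$, $t_0$ or $x_0$.

From now on $r=|x_0|$, $\theta=x_0/r$ and $R:=\max\{r,1/r\}$. Since $G(x_0,1)>0$, we have $W(r,1)>\ve^\mu\zeta(r)$. By \eqref{eq:W}, this forces $c\ve^{\mu/(\alpha-1)}\le r\le C\ve^{-2\mu}$. Hence
\begin{equation}\label{eq:R}
R\le C\ve^{-(\alpha-1)/20}.
\end{equation}

\step3{The direction of the gradient} Write $S_1\tilde f(\varrho)=H(\varrho^2)$. This function of $\varrho$ is even and has bounded derivatives, so $|H'|+|H''|\le C$ by Taylor's formula. By \eqref{eq:F}, for $\varrho\geq0$ and $0\le y\le1$,
\[
P(\varrho-y,1)-P(\varrho+y,1)\ge c\varrho y(1+\varrho)^{-3-\alpha}.
\]
Since $\int_0^1y\,(-\mathrm d\tilde f(y))=1/2$, formula \eqref{eq:mono} gives
\begin{equation}\label{eq:H}
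-H'(\varrho^2)\ge c(1+\varrho)^{-3-\alpha}.
\end{equation}
So the gradient of $H(|x|^2)$ at $x_0$ is radial, of length at least $cR^{-4}$. By \eqref{eq:W}, at time $1$,
\begin{equation}\label{eq:G}
|\nabla G(x)|\le C|x|^{\alpha-2},\qquad|D^2G(x)|\le C|x|^{\alpha-3},\qquad|G(x)-G(y)|\le C|x-y|^{\alpha-1}.
\end{equation}
In particular $|\nabla G(x_0)|\le CR$. By \eqref{eq:R}, $\ve R^5$ is small. Therefore $\nabla V(x_0,1)\ne0$, and one of the two unit vectors $e$ parallel to it satisfies
\begin{equation}\label{eq:angle}
|e-\theta|\le C\ve R^5 .
\end{equation}

\step4{Proof of {\rm(i)}} The even function $\theta_1^2$ is constant on the line $\R\theta$. By Lemma \ref{lem:W} and \eqref{eq:Z}, at $(x_0,1)$,
\begin{equation}\label{eq:gain}
\partial_tV-L_\theta V=-\ve^{1+\mu}(\Lambda\sigma W+\partial_tZ-LZ)\le-c\ve^{1+\mu}R^{-3}.
\end{equation}
It remains to replace $\theta$ by $e$.

For the radial part, put $\omega=e\cdot\theta=1-|e-\theta|^2/2$. The second difference in the direction $e$ is
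\[
H(r^2+\eta^2+2r\eta\omega)+H(r^2+\eta^2-2r\eta\omega)-2H(r^2).
\]
Its derivative in $\omega$ is bounded by $C\min\{r\eta,r^2\eta^2\}$. Hence
\[
\big|(L_e-L_\theta)[H(|\cdot|^2)](x_0)\big|\le Cr^\alpha|e-\theta|^2\le C\ve^2R^{12}.
\]

For $G$, we use the second bound in \eqref{eq:G} when $\eta<r/2$, and the third when $\eta>r/2$. This gives
\[
|(L_e-L_\theta)G(x_0)|\le Cr^{\alpha-3}|e-\theta|\int_0^{r/2}\frac{\dd\eta}{\eta^{\alpha-1}}+C|e-\theta|^{\alpha-1}\int_{r/2}^\infty\frac{\dd\eta}{\eta^2}\le C\ve^{\alpha-1}R^6 .
\]
Together with \eqref{eq:gain}, we obtain
\[
\partial_tV-L_eV\le-\ve^{1+\mu}R^{-3}\big(c-C\ve^{\alpha-1-\mu}R^{15}\big).
\]
By \eqref{eq:R}, $\ve^{\alpha-1-\mu}R^{15}\le C\ve^{(\alpha-1)/5}$. So the right-hand side is negative for small $\delta$.

\step5{Proof of {\rm(ii)}} Here $t_0=1$ and $\ve=\delta$. We have
\[
r^2-\dist(x_0,\Sigma)^2\ge\min\{r^2\theta_1^2,r|\theta_1|\}\ge\theta_1^2\min\{r^2,r\}.
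\]
By \eqref{eq:sand} and \eqref{eq:H}, $u(x_0,1)-v(r,1)\ge c\theta_1^2R^{-4}$. On the other hand, $V(x_0,1)-v(r,1)\le C\delta\theta_1^2$. Since $\delta R^4$ is small by \eqref{eq:R}, (ii) follows.

\step6{Conclusion} By (ii) and \eqref{eq:sand}, $u\ge V$ at $t=1$. Suppose that $u-V+\nu/(T-t)$ is negative somewhere in $\R^n\times[1,T)$, for some $T>1$ and $\nu>0$. It then attains its minimum at a time $t_0>1$, at a point where $V>u\ge v$. Lemma \ref{lem:point} gives $\partial_tV>L_eu\ge L_eV$ there, which contradicts (i).

Hence $u\ge V$ for $t\ge1$, and
\[
u(t^{1/\alpha}e_1,t)-u(t^{1/\alpha}e_n,t)\ge\frac\delta t\Big(\frac12W(1,1)-\delta^\mu\Big).
\]
The bracket is positive for small $\delta$. Dividing by $P(t^{1/\alpha},t)=t^{-1/\alpha}P(1,1)$ gives $E(t)\ge ct^{-\beta}$. The opposite bound is Theorem \ref{thm:main}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alek}]
Let $u_0$ be supported in $B_\rho$, and let $r=t^{1/\alpha}>2\rho$. Take $x=(r-2\rho)e_n$ and $x^*=re_1$. Since $|x^*|-|x|=2\rho$, the half-space of points closer to $x$ than to $x^*$ contains $B_\rho$. By \eqref{eq:smooth} and Theorem \ref{thm:opt},
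\[
u(x,t)=S_tf(r-2\rho)\le S_tf(r)+Ct^{-2/\alpha},\qquad u(x^*,t)\ge S_tf(r)+c/t .
\]
As $2/\alpha>1$, the claim follows.
\end{proof}

\section{Non-uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:nonuniq}]
\ \par
\step1{The datum} Choose an even $0\le g\in C_c^\infty(\R)$ with a strict local minimum at $0$ and with $Lg(0)<0$. For instance, take an even cut-off $0\le g_1\le1$ that equals $1$ on $[-1,1]$, and subtract a small even bump supported in $(-1,1)$ with a strict maximum at $0$. For large $R$ let $\Phi(r):=g(|r|-R)$ and $u_0(x):=\Phi(|x|)$.

As $R\to\infty$, the functions $z\mapsto u_0(Re_1+z)$ converge locally uniformly to $g(z_1)$. They are bounded in $C^2$ and have zero gradient at $z=0$. Hence, uniformly in $|y|=1$,
\[
C_s\int_0^\infty\frac{u_0(Re_1+\eta y)-u_0(Re_1)}{\eta^{1+\alpha}}\dd\eta\longrightarrow\frac12|y_1|^\alpha Lg(0).
\]
Since $n\ge2$, it follows that $\ifl u_0(Re_1)\to\frac12Lg(0)$, whereas $L\Phi(R)\to Lg(0)$. We can therefore fix $R$ and $p$ with
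\[
L\Phi(R)<p<\ifl u_0(Re_1).
\]

\step2{The smooth solution} Let $V(x,t):=S_t\Phi(|x|)$. Take $\theta=x/|x|$, or any unit vector if $x=0$. Then $\nabla V\in\R\theta$ and $\partial_tV=L_\theta V$. So $V$ has the property in Lemma \ref{lem:point}, and it is a viscosity solution. Moreover,
\begin{equation}\label{eq:V1}
V(Re_1,t)=g(0)+tL\Phi(R)+O(t^2).
\end{equation}

\step3{The constructed solutions} Under the condition on $\tau$ in \eqref{eq:scheme}, the map $\phi\mapsto\phi+\tau\mathcal L_\ve[\phi]$ preserves the order of bounded Borel functions. It also commutes with adding constants. The quantity $\mathcal L_\ve[u_0]$ is at least the infimum over $e$ of the integrals $L_eu_0$ truncated at $\ve$. So there is $K>|p|$ with $\mathcal L_\ve[u_0]\ge-K$ for all $\ve$. By induction,
\begin{equation}\label{eq:U1}
U^j\ge u_0-Kt_j\qquad\text{in }\R^n .
\end{equation}
Fix $\rho>0$ so small that $\mathcal L_\rho[u_0]>p$ on the sphere $|x|=R$, and that $u_0>g(0)$ off this sphere in the annulus $\mathcal A:=\{||x|-R|\le2\rho\}$. The set
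\[
\Gamma:=\{x\in\mathcal A:\ u_0(x)\le g(0)+(K+p)t_*\}
\]
shrinks to the sphere as $t_*\to0$. We fix $t_*>0$ such that every $x\in\Gamma$ satisfies
\begin{equation}\label{eq:Gamma}
B_\rho(x)\subset\mathcal A\qquad\text{and}\qquad\mathcal L_\rho[u_0](x)-\frac{C_s}{s\rho^\alpha}(K+p)t_*\ge p .
\end{equation}
We claim that, for $\ve<\rho$ and $t_j\le t_*$,
\begin{equation}\label{eq:U2}
U^j\ge g(0)+pt_j\qquad\text{in }\mathcal A .
\end{equation}
This holds for $j=0$. In $\mathcal A\setminus\Gamma$ it follows from \eqref{eq:U1}.

Assume \eqref{eq:U2} for some $j$ with $t_{j+1}\le t_*$, and let $x\in\Gamma$. Define $\phi:=g(0)+pt_j$ in $B_\rho(x)$ and $\phi:=u_0-Kt_j$ elsewhere. Then $U^j\ge\phi$. Since $u_0(x)\ge g(0)$, outside $B_\rho(x)$ we have
\[
\phi-\phi(x)\ge u_0-u_0(x)-(K+p)t_* .
\]
By \eqref{eq:Gamma}, $\mathcal L_\ve[\phi](x)=\mathcal L_\rho[\phi](x)\ge p$. Therefore
\[
U^{j+1}(x)\ge\phi(x)+\tau p=g(0)+pt_{j+1},
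\]
which proves \eqref{eq:U2}.

Every constructed solution thus satisfies $u(Re_1,t)\ge g(0)+pt$ for $t<t_*$. By \eqref{eq:V1}, $u(Re_1,t)>V(Re_1,t)$ for all small $t>0$.
\end{proof}

\section{Extensions and open problems}

$\bullet$ Proposition \ref{prop:comp} and \eqref{eq:P} extend \eqref{eq:GHP} to all viscosity solutions. It suffices to compare from above with a multiple of $P(|x|,t+1)$, and from below with the solution issued from a small radial bump.

\smallskip
$\bullet$ If $u_0$ changes sign and $M=0$, Theorem \ref{thm:main} gives $u=o(P_s)$ uniformly, but no rate. The proof of Lemma \ref{lem:gap} needs the concavity \eqref{eq:conc}, which is lost in this case. We do not know the optimal rate.

\smallskip
$\bullet$ Theorem \ref{thm:nonuniq} settles the uniqueness question for Definition \ref{def:visc} only. We do not know whether the whole family \eqref{eq:scheme} converges as $\ve\to0$, nor whether a stricter condition at critical points gives both existence and uniqueness. Theorem \ref{thm:main} applies to any such notion that implies Definition \ref{def:visc}.

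\end{document}
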